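# EXACT MINIMAX RISK IN RANDOM DESIGN REGRESSION WITH ARBITRARY STATIONARY ERGODIC ERRORS

Claude

*Autonomous unpublished manuscript*

We determine the exact asymptotic minimax risk in nonparametric regression with random design and heteroscedastic dependent errors. The errors may form any stationary ergodic sequence with finite moments; no Gaussian, linear or mixing structure is imposed. Their law enters through one number $J$, the Fisher information of one error given all the others. For shape estimation under $L^p$ loss, throughout the dense phase of the Besov scale, $n$ observations allow asymptotically the same risk functions as Gaussian white noise of variance $1/(nJ)$. For $p=2$, the exact risk is attained without knowledge of the smoothness or of the error law. It follows that independent errors are least favourable for the shape among all errors with a given marginal law. For Gaussian long memory errors, we also obtain the exact quadratic risk for the whole regression function.

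*AMS 2000 subject classifications.* Primary 62G08; secondary 62C20, 62B15, 62M10.

*Key words and phrases.* Adaptive estimation, ergodic errors, Fisher information, long range dependence, Pinsker constant, random design, shape estimation.

## 1. Introduction.

1.1. *Random design regression with ergodic errors.* We observe $(X_i,Y_i)$, where
$$Y_i=f(X_i)+\sigma(X_i)\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$
The $X_i$ are i.i.d. on $[0,1]$ with density $g$ and distribution function $G$, and $\sigma$ is positive and bounded. Both $G$ and $\sigma$ are known. The sequence $\varepsilon=(\varepsilon_i)_{i\in\mathbb Z}$ is independent of the design. We assume only that it is *stationary and ergodic, with mean zero and moments of all orders.*

Put $\varepsilon^\circ=(\varepsilon_i)_{i\ne0}$, let $\mathsf p(\cdot\mid\varepsilon^\circ)$ be the conditional density of $\varepsilon_0$, and define
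$$J:=\mathrm E\int\frac{\mathsf p'(x\mid\varepsilon^\circ)^2}{\mathsf p(x\mid\varepsilon^\circ)}\,dx\in(0,\infty]. \tag{1.2}$$
We set $J=\infty$ if, with positive probability, the conditional law has no absolutely continuous density. The conditioning in (1.2) is on both the past and the future.

1.2. *Prologue: linear regression.* Take $f(x)=a+bx$, $\sigma\equiv1$, standardized regressors and Gaussian errors with covariance matrix $\Xi_n$. The Fisher information for the slope is
$$\mathrm E[\mathbf X'\Xi_n^{-1}\mathbf X]=\operatorname{trace}(\Xi_n^{-1})=\sum_{i=1}^n\frac1{\operatorname{Var}(\varepsilon_i\mid\varepsilon_l,\ 1\le l\le n,\ l\ne i)}.$$
After division by $n$, this tends to $J$. The information for the intercept is $\mathbf 1'\Xi_n^{-1}\mathbf 1$, which is $o(n)$ under long range dependence (LRD). Thus LRD hurts the intercept but helps the slope, since $J\ge1/\operatorname{Var}(\varepsilon_0)$. We shall see that the whole shape of $f$ behaves like the slope, whatever the error process.

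1.3. *Background: nonparametric regression.* Suppose that the errors are Gaussian, that their sample mean has variance of order $n^{-\alpha}$, and that $\sigma\equiv1$. Under conditions on $\Xi_n$, Yang [23] showed that the minimax quadratic risk for smoothness $s$ has order
$$n^{-2s/(2s+1)}+n^{-\alpha}. \tag{1.3}$$
Efromovich [8] had found that random design protects the shape from long memory. Kulik and Raimondo [15], whose paper is our starting point, used the warped wavelets of [14] to treat heteroscedasticity and $L^p$ losses. They described a dense, a sparse and an LRD phase. Recent work on data-driven tuning includes [4]. These minimax results concern orders of magnitude.

Another line of work lowers the asymptotic variance of kernel smoothers by exploiting autocorrelation [17, 22] or conditional heteroscedasticity [18]. This raises the question of how much can be gained by *any* method.

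For independent observations the answer is classical. The sharp constant over Sobolev classes involves the Fisher information [7], and regular models are asymptotically equivalent to white noise [3, 9]. Under dependence, there is a parametric efficiency theory for linear errors [10], and an equivalence theory for fixed design with fractional Gaussian noise [20]. We know of no earlier sharp minimax theorem for (1.1) that accounts for the dependence, even in the Gaussian case.

1.4. *Exact risks.* Theorems 3.1 and 4.1 compare (1.1) with white noise of variance $1/(nJ)$. Every shape estimator in either model can be converted into one for the other model. Its risk is preserved at *every* function in a Besov ball, up to an arbitrarily small change in $J$ and an arbitrarily small multiple of the minimax rate. Hence the minimax risks agree asymptotically over every convex subclass (Corollary 4.2). For quadratic loss, the conversion needs neither the error law nor the smoothness (Theorem 4.3).

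As an illustration, take $\sigma\equiv1$ and Gaussian FARIMA$(0,d,0)$ errors of unit variance, with $0<d<1/2$ and $\alpha=1-2d$. Over a Sobolev ball with Pinsker constant $P$, the order (1.3) becomes the asymptotic equivalent
$$P\left(n\,\frac{\tan\pi d}{\pi d}\right)^{-2s/(2s+1)}+\Gamma(1+\alpha)\,n^{-\alpha}. \tag{1.4}$$

The proofs have three steps. Let $k\asymp n^{1/(2s+1)}$ be the effective dimension.

1. Given the errors, the design is still i.i.d., a fact also exploited in [8]. The ergodic theorem therefore suffices to approximate a binned score statistic by a Gaussian vector.
2. This statistic misses only an arbitrarily small multiple of $k$ nats of the information in the data, even though an estimator may use the dependence at all lags.
3. A loss of that size does not affect $L^p$ risks. We simulate a long list of data sets, apply the given estimator to each, and select among the results with a small reserved sample.

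The resulting estimators establish what is attainable and are not meant for computation. The sparse phase, which occurs in [15] only for $p>2$, is not treated.

## 2. Preliminaries.

2.1. *Warping and shape.* The variables $U_i=G(X_i)$ are uniform on $[0,1]$. Write $(f/\sigma)\circ G^{-1}=c+h$, where $c$ is a constant and $\int_0^1h=0$. Then (1.1) becomes
$$y_i:=Y_i/\sigma(X_i)=c+h(U_i)+\varepsilon_i. \tag{2.1}$$
We call $c$ the *level* and $f^*=f-c\sigma$ the *shape* of $f$. For constant $\sigma$, this is the shape $f-\int fg$ of [15]. In general $\sigma$ is the direction to remove, because adding a multiple of $\sigma$ to $f$ amounts to shifting all the errors.

For $1\le p<\infty$, the loss of an estimate $a$ of $h$ is
$$L(a,h):=\int_0^1|a-h|^pw=\|\sigma\cdot(a\circ G)-f^*\|_{L^p(g)}^p,\qquad w=\sigma^p\circ G^{-1}.$$
Let $\mathcal W(t)$ denote the white noise model
$$dZ(x)=h(x)\,dx+t^{-1/2}\,d\mathbb B(x),\qquad x\in[0,1],$$
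with the same loss, where $\mathbb B$ is Brownian motion. Estimators may be randomized.

2.2. *Besov scales.* For $s>0$, $1\le\nu\le\infty$ and $B>0$, let
$$\Theta=\Big\{(c,h):\ |c|\le B,\ \ \textstyle\int h=0,\ \ \|h\|_\infty\le B,\ \ \|h\|_{\mathcal B^s_{\nu,\infty}}\le B\Big\}.$$
Throughout, we impose the dense phase condition
$$p\vee2<\nu(2s+1). \tag{2.2}$$
For $p\ge2$ this reads $s>(p-\nu)/(2\nu)$. We do not require $s>1/2$. The Besov balls for $f\circ G^{-1}$ used in [15] are convex subsets of such a $\Theta$ when $(1/\sigma)\circ G^{-1}$ is sufficiently smooth.

Let $k$ be the power of two with $k\le n^{1/(2s+1)}<2k$, and put
$$r=\sqrt{k/n}\asymp n^{-s/(2s+1)}.$$

For $s>1/2$, let $\mathcal S(s,B)$ be the set of $h$ with mean zero whose Fourier coefficients satisfy $\sum_l|2\pi l|^{2s}|h_l|^2\le B^2$. By Pinsker's theorem ([21], Chapter 3), its minimax risk in $\mathcal W(t)$, for $p=2$ and $w\equiv1$, is asymptotic to $P(s,B)\,t^{-2s/(2s+1)}$, where
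$$P(s,B)=\{B^2(2s+1)\}^{1/(2s+1)}\Big\{\frac s{\pi(s+1)}\Big\}^{2s/(2s+1)}.$$

2.3. *A variational formula for $J$.* Let $\mathcal T$ be the set of $C^2$ functions on $\mathbb R^{\mathbb Z}$ that depend on finitely many coordinates and are bounded together with their first and second derivatives. The next lemma is proved in the Appendix.

LEMMA 2.1. *We have*
$$J=\sup_{\varphi\in\mathcal T}\mathrm E[2\partial_0\varphi(\varepsilon)-\varphi(\varepsilon)^2],\qquad \frac1J=\inf\{\mathrm E\varphi(\varepsilon)^2:\ \varphi\in\mathcal T,\ \mathrm E\partial_0\varphi(\varepsilon)=1\}. \tag{2.3}$$
*The supremum may be restricted to a countable set that does not depend on the error law. If $J<\infty$, there are functions $z_i$ of $\varepsilon$ with*
$$\mathrm Ez_i^2=J,\qquad \mathrm E\partial_i\varphi(\varepsilon)=\mathrm E[z_i\varphi(\varepsilon)]\quad\text{for all }\varphi\in\mathcal T. \tag{2.4}$$

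## 3. Lower bounds over Besov balls.

Our first result says that no estimator extracts more than $J$ units of information per observation.

THEOREM 3.1. *Assume (2.2), and let $J<J'<\infty$ and $\delta>0$. There is $n_0$ such that, for $n\ge n_0$ and every estimator $\hat h$ in model (2.1), some estimator $\check h$ in $\mathcal W(nJ')$ satisfies*
$$\mathrm E_hL(\check h,h)\le\mathrm E_{c,h}L(\hat h,h)+\delta r^p\qquad\text{for all }(c,h)\in\Theta.$$
*This remains true if $\hat h$ may also use the rounded level $\bar c=n^{-2}\lfloor n^2c\rfloor$.*

The inequality holds at each parameter. Every white noise lower bound of order $r^p$, minimax or Bayesian, on any subset of $\Theta$ therefore carries over to (1.1). The proof uses no moments of the errors.

## 4. Upper bounds and exact risks.

4.1. *Known error law.* The converse comparison also holds.

THEOREM 4.1. *Assume (2.2), and let $0<J'<J\le\infty$ and $\delta>0$. There is $n_0$ such that, for $n\ge n_0$ and every estimator $\check h$ in $\mathcal W(nJ')$, some estimator $\hat h$ in model (2.1) satisfies*
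$$\mathrm E_{c,h}L(\hat h,h)\le\mathrm E_hL(\check h,h)+\delta r^p\qquad\text{for all }(c,h)\in\Theta.$$

For $\mathcal F\subset\Theta$, define the minimax risks
$$R_n(\mathcal F)=\inf_{\hat f}\sup_{\mathcal F}\mathrm E\|\hat f-f\|^p_{L^p(g)},\qquad R_n^*(\mathcal F)=\inf_{\hat h}\sup_{\mathcal F}\mathrm EL(\hat h,h).$$
Let $R^W(t,\mathcal F)$ be the minimax risk in $\mathcal W(t)$ over the functions $h$ that occur in $\mathcal F$.

COROLLARY 4.2. *Assume (2.2), and let $\mathcal F\subset\Theta$ be convex. If $J<\infty$, then*
$$R_n^*(\mathcal F)=R^W(nJ,\mathcal F)+o(r^p). \tag{4.1}$$
*If $J=\infty$, then $R_n^*(\mathcal F)=o(r^p)$. Both statements also hold for $R_n(\mathcal F)$, provided that*
$$\mathrm E\Big|\frac1n\sum_{i=1}^n\varepsilon_i\Big|^p=o(r^p). \tag{4.2}$$

For Besov, Sobolev and Hölder balls, $R^W(nJ,\mathcal F)$ has order $r^p$, so the ratio of the two risks in (4.1) tends to one. For the Gaussian errors of [15], condition (4.2) is their dense phase condition $\alpha>2s/(2s+1)$.

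4.2. *Adaptivity.* For quadratic loss, a single conversion serves all error laws and all smoothness classes.

THEOREM 4.3. *Let $p=2$, and let $\check h_t$ be an estimator in $\mathcal W(t)$ for each $t>0$. There are estimators $\hat h_n$, depending only on this family, $G$ and $\sigma$, with the following property. For every error law, every $(s,\nu,B)$ satisfying (2.2), every rational $J'\in(0,J)$ and every $\delta>0$, we have for large $n$*
$$\mathrm E_{c,h}L(\hat h_n,h)\le(1+\delta)\,\mathrm E_hL(\check h_{nJ'},h)+\delta r^2\qquad\text{for all }(c,h)\in\Theta.$$

REMARK 4.4. Let $\sigma\equiv1$. The blockwise Stein estimator attains Pinsker's bound on all Sobolev ellipsoids at once ([21], Chapter 3). Use it as $\check h_t$ and let $J'\uparrow J$. Together with Corollary 4.2, this gives one sequence of estimators with
$$\sup_{|c|\le B,\ h\in\mathcal S(s,B)}\mathrm E\|\hat h_n-h\|_2^2=\big\{P(s,B)J^{-2s/(2s+1)}+o(1)\big\}\,n^{-2s/(2s+1)}$$
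for all $s>1/2$, all $B$ and *all* error laws. An estimator that knows $s$, $B$ and the error law cannot do better.

Similarly, the estimator of [24], Theorem 3.4, is asymptotically exactly minimax in white noise on all Besov bodies with $\nu(2s+1)>2$. Apply it in a periodized wavelet basis. When $J<\infty$, the resulting $\hat h_n$ is asymptotically exactly minimax for the shape on all these bodies with $\nu\ge1$ and $s$ between $1/\nu$ and the regularity of the wavelet.

4.3. *Level and shape under long memory.* When (4.2) fails, the level contributes to the risk. For Gaussian errors its contribution can be found exactly. We normalize the spectral density $\Phi$ so that $\operatorname{Var}(\varepsilon_0)=(2\pi)^{-1}\int_{-\pi}^\pi\Phi$.

THEOREM 4.5. *Let $p=2$ and $\sigma\equiv1$, and let the errors be Gaussian with $\inf\Phi>0$. For $s>1/2$ and $\mathcal F=[-B,B]\times\mathcal S(s,B)$,*
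$$R_n(\mathcal F)\sim P(s,B)\,(nJ)^{-2s/(2s+1)}+\mathsf v_n,\qquad \mathsf v_n:=(\mathbf 1'\Xi_n^{-1}\mathbf 1)^{-1}.$$

## 5. Examples.

5.1. *Gaussian errors.* Here $1/J=\operatorname{Var}(\varepsilon_0\mid\varepsilon^\circ)$, and Kolmogorov's interpolation formula gives
$$J=\frac1{2\pi}\int_{-\pi}^\pi\frac{d\lambda}{\Phi(\lambda)}.$$
For $\Phi(\lambda)=|1-e^{i\lambda}|^{-2d}$, we have $J=\Gamma(1+2d)/\Gamma(1+d)^2$ and $\operatorname{Var}(\varepsilon_0)=\Gamma(1-2d)/\Gamma(1-d)^2$. By the reflection formula, their product is $\tan(\pi d)/(\pi d)$. Also $\mathsf v_n\sim\operatorname{Var}(\varepsilon_0)\Gamma(2-2d)n^{2d-1}$ by [1]. This gives (1.4).

At $d=0.45$, the largest value simulated in [15], each observation is asymptotically worth about $4.47$ independent ones of the same variance for estimating the shape.

REMARK 5.1. The model of [15] allows $J=\infty$. An example is the moving average with transfer function $(1+x)(1-x)^{-d}$, where $d\in(0,1/2)$ solves $\Gamma(d)=2$. The shape risk is then $o(r^p)$. So the dense phase lower bound for the shape in Theorem 3.1 of [15] needs the assumption $J<\infty$, which enters its proof through the bound $\operatorname{trace}(\Xi_n^{-1})=O(n)$.

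5.2. *Linear errors.* Let $\varepsilon_i=\sum_{j\ge0}a_j\eta_{i-j}$ with $\sum a_j^2<\infty$. Suppose that the i.i.d. centered innovations have finite variance, score function $\mathsf s$ and Fisher information $I_\eta<\infty$. If $1/\sum a_jx^j=\sum b_jx^j$ with $\sum|b_j|<\infty$, then
$$J=I_\eta\sum_{j\ge0}b_j^2.$$
Indeed, integration by parts gives $\mathrm E[\mathsf s(\eta_j)\varphi]=\sum_{i\ge j}a_{i-j}\mathrm E\partial_i\varphi$. Hence $z=\sum_jb_j\mathsf s(\eta_j)$ satisfies $\mathrm E[z\varphi]=\mathrm E\partial_0\varphi$. Since $z$ is a function of $\varepsilon$ and $\mathcal T$ is dense in $L^2$, formula (2.3) gives $J=\mathrm Ez^2$.

5.3. *Independence is least favourable.* Taking functions of $\varepsilon_0$ alone in (2.3) shows that $J$ is at least the Fisher information of the marginal law, which is its value under independence.

If the marginal density $\mathsf p_0$ is everywhere positive and has finite information, equality holds *only* under independence. By (2.4), $\mathrm E[z_0\mid\varepsilon_0]=-(\mathsf p_0'/\mathsf p_0)(\varepsilon_0)$, so equality forces the conditional score $z_0$ to equal the marginal score. Then $\mathsf p(\cdot\mid\varepsilon^\circ)/\mathsf p_0$ has derivative zero almost everywhere, and $\varepsilon_0$ is independent of $\varepsilon^\circ$.

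## 6. Proofs: lower bounds.

We scale the loss so that $w\le1$. By Besov embedding we may assume $\nu<\infty$. Fix $q$ with
$$p\vee2\vee\nu<q<\nu(2s+1).$$
All bounds below hold along arbitrary sequences of parameters in $\Theta$ and of given estimators, so they are uniform in both.

We write $\|\cdot\|$ for the norm of $L^2[0,1]$, $\mathrm{KL}$ for Kullback–Leibler divergence and $I(\cdot\,;\cdot)$ for mutual information. For a fixed integer $A$, divide $[0,1]$ into $K=Ak$ equal bins. Let $\mathcal V_K$ be the space of functions constant on each bin, and $\Pi_K$ the orthogonal projection onto it.

6.1. *Four tools.* These lemmas are also used in Section 7. The first provides a pilot estimator and is proved in the Appendix.

LEMMA 6.1. *Let $\eta>0$. From $\lfloor\eta n\rfloor$ observations of (2.1), or from an observation of $\mathcal W(\eta n)$, one can construct $\tilde h$ such that $u=h-\tilde h$ satisfies $\int u=0$, $\|u\|_\infty\le6B$ and*
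$$\mathrm E\|u\|_q^q\le Cr^q,\qquad \mathrm E\|u-\Pi_Ku\|^2\le\{CA^{-\gamma}+o(1)\}r^2. \tag{6.1}$$
*The constants $C$ and $\gamma>0$ do not depend on $A$.*

Let $\varphi\in\mathcal T$ depend on the coordinates $-m,\dots,m$, with
$$\mathrm E\partial_0\varphi(\varepsilon)=1,\qquad \mathrm E\varphi(\varepsilon)^2=\tau^2. \tag{6.2}$$
Put $\chi_i=K\mathbf 1_{\text{bin of }U_i}-1\in\mathcal V_K$. For residuals $e_i$ on a block of $n'\asymp n$ consecutive indices, define
$$S=\frac1{n'}\sum_i\varphi(e_{i-m},\dots,e_{i+m})\,\chi_i, \tag{6.3}$$
summing over those $i$ whose window lies in the block. This is a binned form of the classical one-step correction (see [2]).

LEMMA 6.2. *Let $\varepsilon$, a function $u$ with $\int u=0$, and a number $b$ be measurable with respect to a $\sigma$-field $\mathcal G$. Given $\mathcal G$, let $(U_i,v_i)$ be i.i.d., with $U_i$ uniform and $\mathrm E[v_i\mid U_i,\mathcal G]=u(U_i)$. Suppose that $b\to0$ in probability, $\mathrm E|v_i|^q\le Cr^q$, and $e_i=\varepsilon_i+b+v_i$. Then, on an extended probability space, there is a standard Gaussian vector $\xi$ in $\mathcal V_K$, independent of $\mathcal G$, with*
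$$\mathrm E\big\|S-\Pi_Ku-\tau\xi/\sqrt{n'}\big\|^2=o(r^2). \tag{6.4}$$

PROOF. Let $\varphi_i$ and $\varphi_{i,l}$ be the values of $\varphi$ and $\partial_l\varphi$ at $(\varepsilon_{i-m}+b,\dots,\varepsilon_{i+m}+b)$. By the ergodic theorem and Lipschitz continuity, the bounded variables
$$a_n=\frac1{n'}\sum_i\varphi_{i,0},\qquad \tau_n^2=\frac1{n'}\sum_i\varphi_i^2$$
tend in probability to $1$ and $\tau^2$. Write $S=S^0+S^1$, where $S^0=\sum_i\varphi_i\chi_i/n'$.

*Signal part.* Let $q'=q\wedge4$. Since the first two derivatives of $\varphi$ are bounded,
$$\varphi(e_{i-m},\dots,e_{i+m})-\varphi_i=\sum_{|l|\le m}\varphi_{i,l}v_{i+l}+O\Big(\sum_{|l|\le m}|v_{i+l}|^{q'/2}\Big).$$
Condition on $\mathcal G$. For a unit vector $t\in\mathcal V_K$, the variable $\langle t,\chi_i\rangle=t(U_i)-\int t$ is centered with variance at most one. Its covariance with $v_{i+l}$ is $\langle t,u\rangle$ if $l=0$, and zero otherwise. Cauchy–Schwarz, applied to the remainder, gives
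$$\mathrm E\big\|\mathrm E[S^1\mid\mathcal G]-a_n\Pi_Ku\big\|^2\le C\,\mathrm E|v_i|^{q'}=o(r^2).$$
The summands of $S^1$ are conditionally $2m$-dependent and $\|\chi_i\|^2\le K$, so
$$\mathrm E\big\|S^1-\mathrm E[S^1\mid\mathcal G]\big\|^2\le C(K/n)\,\mathrm Ev_i^2=O(r^4).$$
By Hölder's inequality, $\mathrm E[(a_n-1)^2\|u\|^2]=o(r^2)$. Thus $\mathrm E\|S^1-\Pi_Ku\|^2=o(r^2)$.

*Noise part.* Given $\mathcal G$, the $\varphi_i$ are bounded constants. The orthonormal coordinates of $\sqrt{n'}S^0$ are
$$\sqrt{K/n'}\sum_i\varphi_i\big(\mathbf 1\{U_i\in\text{bin }j\}-1/K\big),\qquad j=1,\dots,K.$$
It suffices to couple this vector with $\tau_n\xi$ at mean squared distance $o(K)$, uniformly in the $\varphi_i$.

Rounding the $\varphi_i$ to multiples of $\epsilon$ changes each coordinate in $L^2$, and also $\tau_n$, by at most $\epsilon$. We may therefore assume that they take a bounded number of values. For a value that occurs $n''$ times, add or delete uniform points so that their number becomes Poisson with mean $n''$. The vector of bin counts changes by mean squared norm at most $\sqrt n+n/K$. After normalization, the total cost is $O(K/\sqrt n+1)=o(K)$.

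The modified coordinates are i.i.d. and centered, with variance $\tau_n^2$. Each higher cumulant tends to zero uniformly, because $K/n\to0$. Their quantile couplings with $N(0,\tau_n^2)$ therefore have mean squared error $o(1)$. The resulting $\xi$ is standard Gaussian given $\mathcal G$, hence independent of $\mathcal G$. □

The next lemma expresses a principle familiar from channel simulation [11]: about $\exp\mathrm{KL}(P\|Q)$ draws from $Q$ contain one that can serve as a draw from $P$.

LEMMA 6.3. *If $F\ge0$ is bounded and $D_1,\dots,D_N$ are i.i.d. with law $Q$, where $N\ge2$, then for every law $P$,*
$$\mathrm E\min_lF(D_l)\le\int F\,dP+2\|F\|_\infty\frac{\mathrm{KL}(P\|Q)+1}{\log N}.$$

PROOF. Put $E=\{F\le x\}$ and $\epsilon=2\{\mathrm{KL}(P\|Q)+1\}/\log N$. If $Q(E)\ge N^{-1/2}$, then $(1-Q(E))^N\le\exp(-\sqrt N)\le\epsilon$. Otherwise, the inequality $\mathrm{KL}(P\|Q)\ge P(E)\log(1/Q(E))-\log2$ gives $P(E)\le\epsilon$. In both cases, $(1-Q(E))^N\le P(F>x)+\epsilon$. Integrate over $0\le x\le\|F\|_\infty$. □

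To select from such a list, we use the truncated loss
$$\Lambda(a)=\int\ell\Big(\frac{a-h}r\Big)w,\qquad \ell(x)=(|x|\wedge2M)^p.$$
Note that $\Lambda(a)\le(2M)^p\wedge r^{-p}L(a,h)$. We estimate it by Gaussian deconvolution, an idea used for $L^p$ norms in [16].

LEMMA 6.4. *Let $\tilde h$ be as in Lemma 6.1, $\varsigma\ge0$ and $\delta>0$. There are $M$, an integer $A_0$ and $\kappa>0$ with the following property. Let $a_1,\dots,a_N$ be random functions, with $N\le\exp(\kappa k)$. With $K=A_0k$, suppose that we observe*
$$V=\Pi_Ku+\varsigma\xi/\sqrt n+\Delta,\qquad \mathrm E\|\Delta\|^2=o(r^2),$$
*where $\xi$ is standard Gaussian in $\mathcal V_K$ and independent of $(\tilde h,a_1,\dots,a_N)$. Then an estimator $\hat a$ computed from $\tilde h$, $V$ and the list satisfies*
$$r^{-p}\,\mathrm EL(\hat a,h)\le\mathrm E\min_l\Lambda(a_l)+\delta+o(1).$$

PROOF. The values of $\varsigma\xi/(r\sqrt n)$ on the bins are independent copies of $\zeta\sim N(0,A_0\varsigma^2)$. There is a bounded Lipschitz function $\tilde\ell$ with
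$$\sup_x|\mathrm E\tilde\ell(x-\zeta)-\ell(x)|<\delta/8. \tag{6.5}$$
To construct it, approximate the compactly supported function $\ell-(2M)^p$ uniformly by its convolution with a Fejér kernel. Divide the Fourier transform, which now has compact support, by the characteristic function of $\zeta$. Invert and add $(2M)^p$.

Choose a member of the list that minimizes
$$\hat\Lambda(a)=\int\tilde\ell\Big(\frac{a-\tilde h-V}r\Big)w.$$
Obtain $\hat a$ by clipping it pointwise to $[\tilde h-Mr,\tilde h+Mr]$. Where $|u|\le Mr$, this interval contains $h$. Elsewhere, $|\hat a-h|\le2|u|$. Therefore
$$r^{-p}L(\hat a,h)\le\min_l\Lambda(a_l)+2\max_l|\hat\Lambda(a_l)-\Lambda(a_l)|+2^pM^{p-q}\|u/r\|_q^q.$$

Deleting $\Delta$ changes every $\hat\Lambda(a)$ by at most $\operatorname{Lip}(\tilde\ell)\|\Delta\|/r$. Given $\tilde h$ and the list, what remains is a sum of $K$ independent terms bounded by $\|\tilde\ell\|_\infty/K$. Hoeffding's lemma and (6.5) give
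$$\mathrm E\max_l|\hat\Lambda(a_l)-\Lambda(a_l)|\le\frac\delta8+\operatorname{Lip}(\ell)\frac{\mathrm E\|u-\Pi_Ku\|}r+\|\tilde\ell\|_\infty\sqrt{\frac{2\log(2N)}K}+o(1).$$
Using (6.1), choose first $M$, then $A_0$, then $\tilde\ell$, and finally $\kappa$. □

6.2. *Information carried by a weak signal.* Expansions of the following type go back to Ibragimov and Khasminskii [13]; see [19] for linear noise. We need a bound that is uniform in the input law and assumes only $J<\infty$.

LEMMA 6.5. *Let $J<\infty$. There is a function $\omega$ with $\omega(r)\to0$ as $r\to0$ such that, for every finitely valued $v$ independent of $\varepsilon$,*
$$I(v;v+\varepsilon_0\mid\varepsilon^\circ)\le\frac J2\,\mathrm Ev^2+\omega(r)\,r^2\mu,\qquad \mu:=1+\mathrm E|v/r|^q.$$

PROOF. Let $\rho=\sqrt{\mathsf p(\cdot\mid\varepsilon^\circ)}$. Almost surely $\rho\in H^1(\mathbb R)$, and $4\mathrm E\int\rho'^2=J$. Put $F=\rho(y-v)$. The mutual information equals $\mathrm E\int\operatorname{Ent}(F^2)\,dy$, where
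$$\operatorname{Ent}(F^2)=\mathrm E_v\big[F^2\log(F^2/\mathrm E_vF^2)\big].$$
In this proof, norms refer to the law of $v$.

Fix $2<a<q\wedge3$. For any $b>0$, we have $\operatorname{Ent}(F^2)\le\mathrm E_v[F^2\log(F^2/b^2)-F^2+b^2]$. Moreover,
$$2(1+x)^2\log(1+x)-2x-x^2\le2x^2+C|x|^a\qquad\text{for }x\ge-1.$$
Hence
$$\operatorname{Ent}(F^2)\le2\|F-b\|_2^2+Cb^{2-a}\|F-b\|_a^a. \tag{6.6}$$
Let $\rho^*$ be the uncentered Hardy–Littlewood maximal function of $\rho'$, so that $|F-\rho(y)|\le\rho^*(y)|v|$. Taking $b=\rho(y)+\|F-\rho(y)\|_a$ in (6.6), the case $b=0$ being trivial, gives
$$\operatorname{Ent}(F^2)\le C\|F-\rho(y)\|_a^2\le C\rho^*(y)^2r^2\mu. \tag{6.7}$$

For almost every $y$, $\rho$ is differentiable at $y$ and $\rho^*(y)<\infty$. At such a point, $\{\rho(y-x)-\rho(y)+x\rho'(y)\}/x$ is bounded in $x$ and tends to zero with $x$. Since $a<q$, it follows that
$$\|F-\rho(y)+v\rho'(y)\|_a=o(r)\,\mu^{1/2},$$
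uniformly in the law of $v$. If $\rho(y)>0$, use (6.6) with $b=\rho(y)$. If $\rho(y)=0$, then $\rho'(y)=0$, and we use the first inequality in (6.7). In both cases,
$$\sup_{\text{law of }v}\frac{\big[\operatorname{Ent}(F^2)-2\rho'(y)^2\mathrm Ev^2\big]_+}{r^2\mu}\longrightarrow0.$$
The supremum is measurable, because laws with rational atoms and weights suffice. By (6.7) it is at most $C\rho^*(y)^2$, and the maximal theorem gives $\mathrm E\int(\rho^*)^2\le CJ$. Dominated convergence completes the proof. □

6.3. *Proof of Theorem 3.1.* Put $\eta=(J'-J)/2$. By Gaussian sufficiency, an observation of $\mathcal W(nJ')$ can be split into independent observations $Z^0,Z^1,Z^2$ of $\mathcal W(\eta n)$, $\mathcal W(nJ)$ and $\mathcal W(\eta n)$. Construct $\tilde h$ from $Z^0$. Take $M$ and $\kappa$ from Lemma 6.4 with $\varsigma=\eta^{-1/2}$. The projection of $Z^2$, minus that of $\tilde h$, will supply $V$.

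Now let $\theta\in(0,1)$. By Lemma 2.1, choose $\varphi$ satisfying (6.2) with
$$J_\varphi:=\tau^{-2}\in[J-\theta,J].$$
Choose $A$ with $A^{-\gamma}\le\theta$, and let $K=Ak$. Below, the constants $C$ do not depend on $\theta$, while the $o(\cdot)$ terms may.

*Rounding the signal.* Let $\mathbb G$ consist of the points $\pm r\{(1+k^{-2/3})^l-1\}$, $l=0,1,\dots$, continued until they span $[-6B,6B]$. Then $|\mathbb G|=O(k^{2/3}\log n)$.

Take a design $(U_i)$ and errors $\varepsilon$, independent of $Z^0$. Obtain $v_i$ by rounding $u(U_i)$ to a neighbouring point of $\mathbb G$, randomly, independently and without bias. Then
$$|v_i-u(U_i)|\le k^{-2/3}(r+|u(U_i)|).$$
In particular, $\mathrm E|v_i|^q\le Cr^q$ and $\mathrm Ev_i^2=\mathrm E\|u\|^2+o(r^2)$. Put $e_i=\varepsilon_i+v_i$ and $D=(U_i,e_i)_{i\le n}$, and write $P$ for conditional laws given $Z^0$.

The data set
$$\big(U_i,\ \bar c+\tilde h(U_i)+e_i\big)_{i\le n} \tag{6.8}$$
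differs from a sample of (2.1) by the shifts $d_i=v_i-u(U_i)+\bar c-c$. For a fixed vector $d$ and $\phi\in C_c^\infty(\mathbb R^n)$, (2.4) gives
$$|\mathrm E\phi(\varepsilon+d)-\mathrm E\phi(\varepsilon)|=\Big|\int_0^1\mathrm E\Big[\phi(\varepsilon+xd)\sum_id_iz_i\Big]dx\Big|\le\|\phi\|_\infty\,\mathrm E\Big|\sum_id_iz_i\Big|.$$
Given $(Z^0,\varepsilon)$, the rounding errors are independent and centered. The mean total variation distance between the law of (6.8) under $P$ and that of a true sample is therefore at most
$$C\sqrt n\,k^{-2/3}r+C/n=O(k^{-1/6}). \tag{6.9}$$

*Information in the data.* We define a reference law $Q$ for $D$ that does not depend on the parameter. Choose uniformly one of the possible empirical distributions of a sequence in $\mathbb G^n$, and then choose uniformly a sequence $v'$ with that distribution. Put $e=\varepsilon+v'$, and take $(U_i)$ i.i.d. uniform and independent of $e$.

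Every i.i.d. law on $\mathbb G^n$ is at most $(n+1)^{|\mathbb G|}$ times the law of $v'$. Hence, with informations computed under $P$,
$$\mathrm{KL}(P^D\|Q^D)=I(U;e)+\mathrm{KL}(P^e\|Q^e)\le I(v;e)+o(k).$$
Under $P$, the $v_i$ are independent of each other and of $\varepsilon$. The chain rule and data processing give
$$I(v;e)=\sum_iI(v_i;e,v_1,\dots,v_{i-1})\le\sum_iI\big(v_i;\,v_i+\varepsilon_i\mid(\varepsilon_l)_{l\ne i}\big).$$
By stationarity and Lemma 6.5,
$$\mathrm E\,\mathrm{KL}(P^D\|Q^D)\le\frac{nJ}2\,\mathrm E\|u\|^2+o(k). \tag{6.10}$$

*Information in the score statistic.* Compute $S$ from $D$ by (6.3), with $n'=n$. Put
$$\hat\tau^2=\frac1n\sum_i\varphi(e_{i-m},\dots,e_{i+m})^2,\qquad T=\Big(1\wedge\frac\tau{\hat\tau}\Big)S+\sqrt{\theta/n}\,\zeta,$$
where $\zeta$ is an independent standard Gaussian vector in $\mathcal V_K$. We use this definition under both $P$ and $Q$.

In the model $e=\varepsilon+v$, the ergodic theorem gives $\hat\tau\to\tau$ in probability. Lemma 6.2 then yields
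$$T=W+\Delta+\sqrt{\theta/n}\,\zeta,\qquad W=\Pi_Ku+\tau\xi/\sqrt n,\qquad \mathrm E\|\Delta\|^2=o(r^2). \tag{6.11}$$
The factor $1\wedge\tau/\hat\tau$ is absorbed into $\Delta$ because $\mathrm E\|W/r\|^q=O(1)$.

Let $t$ be $\Pi_Ku$ clipped to $[-\sqrt r,\sqrt r]$. By (6.1), $\mathrm E\|t-\Pi_Ku\|^2\le Cr^{(q+2)/2}=o(r^2)$. Thus (6.11) gives
$$\mathrm E\langle t,T\rangle=\mathrm E\|\Pi_Ku\|^2+o(r^2).$$
Under $Q$ and given $e$, the non-Gaussian part of $nJ_\varphi\langle t,T\rangle$ is a sum of independent centered terms of size $O(\sqrt r)$. Its variance is at most $nJ_\varphi^2\tau^2\|t\|^2=nJ_\varphi\|t\|^2$. Therefore
$$\log\mathrm E_Q\exp\{nJ_\varphi\langle t,T\rangle\}\le\frac{nJ_\varphi}2\{1+\theta J+o(1)\}\|t\|^2.$$
The variational inequality $\mathrm{KL}(P\|Q)\ge\mathrm E_PF-\log\mathrm E_Q\exp F$ now gives
$$\mathrm E\,\mathrm{KL}(P^T\|Q^T)\ge\frac{nJ_\varphi}2(1-\theta J)\,\mathrm E\|\Pi_Ku\|^2-o(k). \tag{6.12}$$

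The law of $T$ given $D$ is the same under $P$ and $Q$. Subtracting (6.12) from (6.10), and using the chain rule and (6.1), we obtain
$$\mathrm E\,\mathrm{KL}\big(P^{D\mid T}\,\big\|\,Q^{D\mid T}\big)\le C\theta k+o(k). \tag{6.13}$$

*Simulation and selection.* Consider two ways of generating a data set from $W$.

- The ideal kernel $H_u$ draws $T$ from $P^{T\mid W}$, and then $D$ from $P^{D\mid T}$. Averaged over $W$, its output has law $P^D$.
- The feasible kernel $H$ draws $T$ from $N(W,(\theta/n)\mathrm{Id})$, and then $D$ from $Q^{D\mid T}$. It does not involve the parameter.

By the chain rule, convexity of $\mathrm{KL}$, (6.11) and (6.13),
$$\mathrm E\,\mathrm{KL}\big(H_u(\cdot\mid W)\,\|\,H(\cdot\mid W)\big)\le\frac n{2\theta}\mathrm E\|\Delta\|^2+C\theta k+o(k)=C\theta k+o(k).$$

Since $\tau^2\ge1/J$, we can use $Z^1$ and $\tilde h$ to produce a vector with the conditional law of $W$ given $Z^0$. Apply $H$ to this vector $\lfloor\exp(\kappa k/2)\rfloor$ times independently. For each output and each of the $O(n^2)$ possible values of $\bar c$, form (6.8) and compute $\hat h$. If $\hat h$ is randomized, attach an independent seed to each output.

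For large $n$, this gives a list $(a_l)$ of length at most $\exp(\kappa k)$, independent of $Z^2$. Apply Lemma 6.3 conditionally to the members with the correct $\bar c$, and use (6.9):
$$\mathrm E\min_l\Lambda(a_l)\le\mathrm E_{c,h}\Lambda(\hat h)+C(2M)^p\theta/\kappa+o(1).$$
Because $M$ and $\kappa$ were fixed before $\theta$, the middle term can be made less than $\delta$. Let $\check h$ be the estimator of Lemma 6.4. Then
$$\mathrm E_hL(\check h,h)\le\mathrm E_{c,h}L(\hat h,h)+\{2\delta+o(1)\}r^p.$$
As $\delta$ is arbitrary, the theorem follows. □

## 7. Proofs: upper bounds.

7.1. *Proof of Theorem 4.1.* By Lemma 2.1, choose $\varphi$ satisfying (6.2) and $\eta>0$ such that $\tau^2<(1-3\eta)/J'$. Take three consecutive blocks of observations, of sizes $\lfloor\eta n\rfloor$, $n_1=\lfloor(1-3\eta)n\rfloor$ and $\lfloor\eta n\rfloor$.

From the first block, compute $\tilde h$ and the sample mean $\hat c$ of the $y_i$. On the other blocks, use the residuals
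$$e_i=y_i-\hat c-\tilde h(U_i)=\varepsilon_i+(c-\hat c)+u(U_i).$$
By the ergodic theorem, $c-\hat c\to0$ in probability. Lemma 6.2 applies to each of these two blocks, with $\mathcal G$ generated by *all* the errors and by the design points and randomizations used earlier. No independence between the errors of different blocks is needed.

Take $M,A_0,\kappa$ from Lemma 6.4 with $\varsigma=\tau/\sqrt\eta$. The statistic (6.3) on the third block, with $A_0k$ bins, will serve as $V$. On the second block, compute $S$ with $K=Ak$ bins, and let $\xi$ be as in (6.4).

Identify a white noise observation with its coordinates in an orthonormal basis that extends a basis of $\mathcal V_K$. For $a\in L^2$, let $\mathcal N_a$ be the Gaussian law with mean $a$ and independent coordinates of variance
$$\frac1{nJ'}-\frac{\tau^2}{n_1}\ \text{ in }\mathcal V_K,\qquad \frac1{nJ'}\ \text{ in }\mathcal V_K^\perp.$$
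These variances are at least $1/(Cn)$, with $C$ independent of $A$. Put $a^\circ=h+\tau\xi/\sqrt{n_1}$. A draw from $\mathcal N_{a^\circ}$ has, unconditionally, exactly the law of an observation of $\mathcal W(nJ')$. By (6.1) and (6.4),
$$\mathrm E\,\mathrm{KL}(\mathcal N_{a^\circ}\|\mathcal N_{\tilde h+S})\le Cn\,\mathrm E\big\|u+\tau\xi/\sqrt{n_1}-S\big\|^2\le\{CA^{-\gamma}+o(1)\}k.$$

The law $\mathcal N_{\tilde h+S}$ is determined by the data. Draw from it $\lfloor\exp(\kappa k)\rfloor$ times independently, and apply $\check h$ to each draw. By Lemma 6.3, the resulting list satisfies
$$\mathrm E\min_l\Lambda(a_l)\le\mathrm E_h\Lambda(\check h)+C(2M)^pA^{-\gamma}/\kappa+o(1).$$
Choose $A$ so that the middle term is less than $\delta$. The list is measurable with respect to the $\sigma$-field used for the third block, so Lemma 6.4 applies. It yields $\hat h$ with risk at most $\mathrm E_hL(\check h,h)+\{2\delta+o(1)\}r^p$. □

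7.2. *Proof of Corollary 4.2.* Lemma 6.1 gives $R^W(t,\mathcal F)=O(t^{-ps/(2s+1)})$. Let $t\le t'$. A convex set contains its contraction by the factor $\sqrt{t/t'}$ about any of its points. Rescaling the observation on that contraction gives
$$(t/t')^{p/2}R^W(t,\mathcal F)\le R^W(t',\mathcal F)\le R^W(t,\mathcal F).$$
The statements about $R_n^*$ follow from Theorems 3.1 and 4.1 on letting $J'\to J$ and $\delta\to0$.

For the lower bound on $R_n$, apply Theorem 3.1 to $\hat h=(\hat f/\sigma)\circ G^{-1}-\bar c$. For the upper bound, estimate $c$ by the mean of the $y_i$, whose error has $p$th moment $o(r^p)$ under (4.2). In both cases, Minkowski's inequality finishes the argument. □

7.3. *Proof of Theorem 4.3.* In Section 7.1 we may take $\varphi=\lambda\varphi_0$, with $\lambda$ real and $\varphi_0$ in the countable set of Lemma 2.1. Apart from $k$, $\lambda$ and $\tau$, the estimator constructed there is specified by the following choices, none of which depends on $n$:

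- $\varphi_0$ and the numbers $J',\eta,M,\kappa,A_0,A$;
- the function $\tilde\ell$;
- the wavelet order, threshold exponent and clipping level of the pilot.

All the numbers can be taken rational. Since $\tilde\ell$ has a limit at infinity and (6.5) is strict, $\tilde\ell$ can be taken piecewise linear with finitely many rational nodes and values. So these choices range over a fixed countable set, which we enumerate. Moreover, (6.4), and with it the proof in Section 7.1, remains valid when $\lambda$ and $\tau$ are replaced by deterministic sequences converging to them.

At sample size $n$, compute the estimator for each of the first $\lceil\log n\rceil$ choices, each power of two $k\le n$, and each $(\lambda,\tau)$ in a grid of mesh $1/\log n$ in $[-\log n,\log n]^2$. Replace it by zero if it is undefined or if $\eta<1/\log n$. Clip it to $[-\log n,\log n]$, which does not increase the loss for large $n$.

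This gives $N=O(\log^6n)$ candidates $a_l$, none of which uses the last $n'=\lfloor n/\log n\rfloor$ observations. Fix the error law and $s,\nu,B,J',\delta$. For large $n$, there is a nonrandom index $l_0$ such that $a_{l_0}$ satisfies Theorem 4.1 with $\check h=\check h_{nJ'}$.

Let $\hat h_n$ be a candidate that minimizes
$$\int a^2w-\frac2{n'}\sum_{i>n-n'}\Big\{(aw)(U_i)-\int aw\Big\}y_i.$$
This criterion equals $L(a,h)-\int h^2w-2\mathcal Z(a)$ for a linear functional $\mathcal Z$. Given the errors and the candidates, $\mathcal Z(a)$ is centered, with variance at most
$$\frac{\int a^2w}{n'^2}\sum_{i>n-n'}(2B+|\varepsilon_i|)^2.$$
Hence $\mathcal Z^*=\max_l|\mathcal Z(a_l-a_{l_0})|/L(a_l,a_{l_0})^{1/2}$, with $0/0=0$, satisfies $\mathrm E(\mathcal Z^*)^2\le CN/n'=o(r^2)$. By the definition of $\hat h_n$,
$$L(\hat h_n,h)\le L(a_{l_0},h)+2\mathcal Z^*\big\{L(\hat h_n,h)^{1/2}+L(a_{l_0},h)^{1/2}\big\}.$$
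Thus $L(\hat h_n,h)^{1/2}\le L(a_{l_0},h)^{1/2}+2\mathcal Z^*$, which proves the theorem. □

7.4. *Proof of Theorem 4.5.* The errors are ergodic, $J<\infty$ and $\mathsf v_n\to0$. Decompose $\hat f\circ G^{-1}=\hat c+\hat h$ with $\int\hat h=0$. The loss is then $(\hat c-c)^2+\|\hat h-h\|^2$.

*Lower bound.* Let $J'>J$. By Theorem 3.1, there is $h\in\mathcal S(s,B)$ with
$$\mathrm E_{c,h}\|\hat h-h\|^2\ge R^W(nJ',\mathcal F)-2\delta r^2\qquad\text{for all }|c|\le B.$$
With this $h$ fixed, the experiment for $c$ reduces by sufficiency to one $N(c,\mathsf v_n)$ observation. Its minimax risk on $[-B,B]$ is asymptotic to $\mathsf v_n$. Add the two bounds, apply Pinsker's theorem, and let $J'\downarrow J$ and $\delta\downarrow0$.

*Upper bound.* Corollary 4.2 handles the shape. For the level, let $\lambda=\mathsf v_n\Xi_n^{-1}\mathbf 1$. Then $\sum\lambda_i=1$, $\operatorname{Var}(\sum\lambda_i\varepsilon_i)=\mathsf v_n$ and $\sum\lambda_i^2\le\mathsf v_n/\inf\Phi$. Let $\tilde h^{(i)}$ be the pilot built from the half of the sample that does not contain $i$, and put
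$$\hat c=\sum_i\lambda_i\{y_i-\tilde h^{(i)}(U_i)\}.$$
Then $\hat c-c-\sum\lambda_i\varepsilon_i$ consists of one sum over each half. Each has conditionally independent centered terms and second moment at most $Cr^2\sum\lambda_i^2=o(\mathsf v_n)$. □

## APPENDIX: THE VARIATIONAL FORMULA AND THE WAVELET PILOT

PROOF OF LEMMA 2.1. Let $J^*$ be the supremum in (2.3). Optimizing over scalar multiples shows that the infimum there is $1/J^*$. If $J<\infty$, conditional integration by parts gives (2.4) with $z_0=-(\mathsf p'/\mathsf p)(\varepsilon_0\mid\varepsilon^\circ)$ and its shifts. Hence $J^*\le J$.

For the converse we use Huber's theorem ([12], Chapter 4): the Fisher information of any law $\mu$ on $\mathbb R$, finite or not, equals $\sup_{\phi\in C_c^1}\int(2\phi'-\phi^2)\,d\mu$. Let $\phi_1=0,\phi_2,\dots$ be smooth, compactly supported and dense in $C_c^1$ for the $C^1$ norm. By monotone convergence,
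$$\mathrm E\max_{l\le N}\mathrm E[2\phi_l'(\varepsilon_0)-\phi_l(\varepsilon_0)^2\mid\varepsilon^\circ]\ \uparrow\ J.$$
The left side equals $\mathrm E[2\partial_0\varphi-\varphi^2]$ for $\varphi=\sum_{l\le N}\mathbf 1_{E_l}(\varepsilon^\circ)\phi_l(\varepsilon_0)$, where $E_l$ is the event that $l$ is the first maximizer. Approximating the indicators in $L^2$ by members of $\mathcal T$ that do not involve coordinate zero gives $J^*\ge J$.

Finally, multiplying by cutoffs reduces the supremum to compactly supported functions on $\mathbb R^{2m+1}$, $m\ge0$. For each $m$, these form a separable set in the $C^1$ norm. □

PROOF OF LEMMA 6.1. Take a $C^1$ wavelet basis $(\psi_{j,l})$ on $[0,1]$ with regularity greater than $s$ [5], counting the scaling functions as the lowest level. Let $h_j=\sum_l\beta_{j,l}\psi_{j,l}$ be the level $j$ part of $h$. We use the standard bounds $\|h_j\|_\nu\le C2^{-js}$ and $\|h_j\|_\infty\le C$. Also, for any $F=\sum_lx_l\psi_{j,l}$ and $a\ge1$,
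$$\|F\|_a\asymp2^{j(1/2-1/a)}\|x\|_{\ell^a},\qquad \|F'\|_a\le C2^j\|F\|_a.$$

In white noise, let $\hat\beta_{j,l}$ be the observed coefficients. In regression, let $\hat\beta_{j,l}$ be the average of $\{\psi_{j,l}(U_i)-\int\psi_{j,l}\}y_i$. Given $\varepsilon$, this is an average of independent terms with mean $\beta_{j,l}$. By Rosenthal's inequality, applied conditionally, in both models
$$\mathrm E|\hat\beta_{j,l}-\beta_{j,l}|^a\le C_an^{-a/2}\qquad\text{for }a\ge2,\ 2^j\le n.$$

Keep $\hat\beta_{j,l}$ for $2^j\le k$, and discard the levels with $2^j>n$. In between, apply soft thresholding at $\lambda_j=(2^j/k)^\epsilon n^{-1/2}$. Thresholds that grow with the level are used in [6] for the same purpose of avoiding logarithms. Let $u^0=\sum_ju_j$ be the error of this estimator.

For $2^j\le k$, we have $\mathrm E\|u_j\|_q^q\le Cr^q(2^j/k)^{q/2}$. For $2^j>n$,
$$\|u_j\|_q^q\le C2^{-js\nu}\le Cr^q\,2^{-js\{\nu-q/(2s+1)\}}.$$
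On the remaining levels, the error in a coefficient is at most
$$(|\beta|\wedge2\lambda_j)+2|\hat\beta-\beta|\,\mathbf 1\{|\hat\beta-\beta|>\lambda_j\}.$$
For $a>q$, this gives
$$\mathrm E\|u_j\|_q^q\le Cr^q\Big\{(2^j/k)^{\{q-\nu(2s+1)\}/2+\epsilon(q-\nu)}+(2^j/k)^{q/2-\epsilon(a-q)}\Big\}.$$
Both exponents are negative if $\epsilon$ is small and then $a$ is large. So, for some $\gamma_0>0$ and all $j$,
$$(\mathrm E\|u_j\|_q^q)^{1/q}\le Cr\,2^{-\gamma_0|j-\log_2k|}.$$
Poincaré's inequality on each bin gives $\|u_j-\Pi_Ku_j\|_q\le C(1\wedge2^j/K)\|u_j\|_q$. Summing over $j$ proves (6.1) for $u^0$.

Obtain $\tilde h$ by clipping the estimator to $[-2B,2B]$ and subtracting its integral. Clipping does not increase the absolute error. It changes the error by at most $|u^0|\mathbf 1\{|u^0|>B\}$, whose mean squared norm is $O(r^q)=o(r^2)$. Centering at most doubles the $L^q$ and supremum norms of the error, and leaves $u-\Pi_Ku$ unchanged. □
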